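\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator{\dist}{dist}

\title{Stable Identification in the Random Utility Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
Caradonna and Turansick showed that two distributions over preferences have the same choice probabilities exactly when they differ by Ryser swaps, and thereby characterized the identified random utility models. We prove sharp quantitative forms of both statements. With $n$ alternatives, two distributions whose choice probabilities are within $\varepsilon$ on every menu differ by swaps once a mass of at most $3^n\varepsilon/2$ has been reassigned. This bound is asymptotically optimal, uniformly in $\varepsilon$. Point identification is far more fragile. Let $d=(n-2)2^{n-1}+2$. For every feasible $k$, the worst factor by which an identified model on $k$ preferences magnifies errors in the data is $\Theta(w)^{k/2}$, where $w=\min\{k,\sqrt{n\log(2d/k)}\}$. The same construction shows that the number of unweighted swaps needed to exhibit a failure of identification is, in the worst case, $\Theta(n^{1/4})^{d}$.
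\end{abstract}

\section{Introduction}

A model is identified when its parameters can be read off from exact choice probabilities. An analyst, however, has only estimates of these probabilities. To use an identification theorem, she needs to know how far her conclusions can move when the estimates are slightly wrong.\medskip

For the random utility model, the exact question was settled by \citet{ct24}. If two agents agree on which alternatives are the best $j$, they may exchange their rankings of the remaining ones without affecting any aggregate choice probability. Caradonna and Turansick call this a Ryser swap. Their main theorem says that swaps account for every instance of observational equivalence. Hence a model is identified precisely when no two of its distributions are joined by swaps.\medskip

In this paper, we extend this theorem to inexact data and determine the best possible bounds. There are two questions. How close must two distributions with similar behavior be to differing by swaps? And, if both belong to an identified model, how close must they be to each other?

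\begin{example}\label{ex:intro}
Write preferences as lists, from best to worst, and consider
\[
\mu=\tfrac13[abc]+\tfrac23[cba],\qquad \nu=\tfrac13[bac]+\tfrac23[cab].
\]
On each menu, their choice probabilities are within $1/3$. Yet the supports are disjoint, and with three alternatives there are no non-trivial swaps. All of the mass in $\mu$ must be moved to match the behavior of $\nu$.\medskip

A different effect appears once swaps are available. Divide eight alternatives into four pairs, and suppose everyone ranks the first pair above the second, the second above the third, and so on. A preference is then a binary string recording the ranking within each pair, and the data reveal the mean of each digit. Consider the populations
\[
\{1110,\ 0001,\ 0001\}\qquad\text{and}\qquad\{0101,\ 0011,\ 0000\}.
\]
The five strings are affinely independent, so the model they support is identified. Again the supports are disjoint and the data differ by $1/3$. This time, changing the single agent $1110$ to $0110$ makes the populations observationally equivalent, and swaps do the rest. The model is identified, but lies close to one that is not.\hfill$\blacksquare$
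\end{example}

Our first result gives the size of the first effect. With $n$ alternatives, an error of $\varepsilon$ in the data moves the identified set by at most $3^n\varepsilon/2$ in total variation. Neither the base $3$ nor the constant $1/2$ can be lowered. The case $\varepsilon=0$ is the theorem of Caradonna and Turansick.\medskip

Our second result gives the size of the second effect, for models defined by a list of $k$ admissible preferences. We determine the worst magnification of error, up to a constant factor in its $k$th root, for every $n$ and every $k$ at which identification is possible. For the largest identified models it is doubly exponential in $n$. We also find the length of the swap sequences that must be examined in order to decide whether such a model is identified.\medskip

Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} fixes notation. Section \ref{sec:geometry} treats arbitrary models, and Section \ref{sec:support} treats support restrictions. Section \ref{sec:conc} concludes. All proofs are in the appendices.

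\section{Related Literature}\label{sec:lit}

The closest papers are \citet{ct24} and its successor \citet{ct26}, which carries the swap characterization over to other models of stochastic choice. They build on the example of \citet{fishburn} and the uniqueness criterion of \citet{turansick}. The largest size of an identified support is studied by \citet{chambers}. These results concern exact choice probabilities. The integer form of the swap theorem is also known in algebraic statistics, where swaps appear as the quadratic Markov basis of the Csisz\'ar model \citep{sw}. We recall its proof for completeness.\medskip

We rely throughout on the representation of random utility by flows, due to \citet{falmagne} and \citet{fiorini}. For fixed $n$, the existence of some finite Lipschitz constant for identified sets follows from \citet{hoffman}. Our contribution is to find its value asymptotically.\medskip

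The lower bound for support restrictions uses the ill-conditioned $0$-$1$ matrices of \citet{av}, whose construction builds on \citet{hastad}. A direct encoding, as in Example \ref{ex:intro}, accommodates one such matrix, of size at most $n/2$. We show how to fit exponentially many of them into one identified model so that their effects multiply. Finally, Proposition \ref{prop:sparse} uses a halving argument of the kind found in the Sauer--Shelah lemma and in the work of \citet{wy} on population recovery.

\section{Model and Primitives}\label{sec:model}

Let $X$ be a set of $n\ge2$ alternatives and $\mathcal L$ the set of linear orders, or {\bf preferences}, on $X$. For a signed measure $\sigma$ on $\mathcal L$ and $x\in A\subseteq X$, let
\[
\rho_\sigma(x,A)=\sigma\{\pi\in\mathcal L: x\text{ is the best element of }A\text{ under }\pi\}.
\]
We write $\|\mu-\nu\|=\frac12\sum_\pi|\mu(\pi)-\nu(\pi)|$ for the total variation distance between $\mu,\nu\in\Delta(\mathcal L)$. Their {\bf behavioral distance} is the largest total variation distance between their choices on a menu:
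\[
\varepsilon(\mu,\nu)=\max_{\varnothing\ne A\subseteq X}\ \frac12\sum_{x\in A}\big|\rho_\mu(x,A)-\rho_\nu(x,A)\big|.
\]
They are {\bf observationally equivalent} if $\varepsilon(\mu,\nu)=0$.\medskip

A {\bf model} is a set $\mathcal M\subseteq\Delta(\mathcal L)$. It is {\bf identified} if distinct members are never observationally equivalent. Its {\bf condition number} is
\[
K(\mathcal M)=\sup_{\mu\ne\nu\in\mathcal M}\frac{\|\mu-\nu\|}{\varepsilon(\mu,\nu)}\in[0,\infty].
\]
A {\bf population} is a finite multiset of preferences, whose behavior is that of its empirical distribution. Logarithms are natural unless a base is shown, and all implied constants are absolute.

\section{The Geometry of Approximate Identification}\label{sec:geometry}

\subsection{Approximate Equivalence and the Ryser Subspace}

Suppose two preferences are written as concatenations $st$ and $s't'$, where $s$ and $s'$ list the same alternatives. The signed measure $[st']+[s't]-[st]-[s't']$ is a {\bf Ryser swap}. The {\bf Ryser subspace} $\mathcal R$ is the span of the swaps. Put
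\[
[\nu]=(\nu+\mathcal R)\cap\Delta(\mathcal L),\qquad \dist(\mu,[\nu])=\min_{\nu'\in[\nu]}\|\mu-\nu'\|.
\]
Thus $\dist(\mu,[\nu])$ is the least mass that must be reassigned in $\mu$ before weighted swaps can carry it to $\nu$.

\begin{theorem*}[\citealt{ct24}]
The distributions observationally equivalent to $\nu$ are those in $[\nu]$. Hence $\mathcal M$ is identified if and only if $[\nu]\cap\mathcal M=\{\nu\}$ for every $\nu\in\mathcal M$.
\end{theorem*}

This says that $\varepsilon(\mu,\nu)$ and $\dist(\mu,[\nu])$ vanish together. Our first theorem compares them everywhere.

\begin{theorem}\label{thm:stable}
For all $\mu,\nu\in\Delta(\mathcal L)$,
\[
\varepsilon(\mu,\nu)\ \le\ \dist(\mu,[\nu])\ \le\ \frac{3^n}{2}\,\varepsilon(\mu,\nu).
\]
Moreover, there are numbers $\eta_n$, tending to zero exponentially fast, such that for every $t>0$ some pair $\mu,\nu$ satisfies
\[
\varepsilon(\mu,\nu)\le t\qquad\text{and}\qquad\dist(\mu,[\nu])\ge(1-\eta_n)\min\{1,\,3^nt/2\}.
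\]
\end{theorem}

Identification requires a model to meet each translate of $\mathcal R$ at most once. It follows immediately from Theorem \ref{thm:stable} that stability is governed by how quickly the model moves away from these translates.

\begin{corollary}\label{cor:general}
For an arbitrary model $\mathcal M$, let $G(\mathcal M)$ be the supremum of $\|\mu-\nu\|/\dist(\mu,[\nu])$ over distinct $\mu,\nu\in\mathcal M$. Then
\[
G(\mathcal M)\le K(\mathcal M)\le\frac{3^n}{2}\,G(\mathcal M).
\]
\end{corollary}

\subsection{Proof Sketch}

A preference is a path through the subsets of $X$, obtained by deleting alternatives from best to worst. A distribution induces a flow, and the data determine this flow by M\"obius inversion. An error on a menu $B$ enters $2^{|B|-1}$ coordinates of the flow, and summing over $B$ produces $3^n$. We discard enough of $\mu$ that its flow fits under that of $\nu$, and fill the gap with new paths.\medskip

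Two losses must be avoided for this bound to be tight. The errors from different menus must not cancel, and discarding one path must not repair two errors at once. We avoid the first by letting the sign of each error depend on the parity of the menu. We avoid the second by perturbing the choice probabilities of only a tenth of the alternatives, and using the others as spacers.

\subsection{Relation to Inclusion--Exclusion}

When few preferences are present, M\"obius inversion can be shortened and the dependence on $n$ disappears.

\begin{proposition}\label{prop:sparse}
If the supports of $\mu$ and $\nu$ together contain at most $k$ preferences, then $\dist(\mu,[\nu])\le k(4k)^{\log_2k}\,\varepsilon(\mu,\nu)$.
\end{proposition}

We do not claim that this rate is optimal. The factor $(4k)^{\log_2k}$ bounds the coefficients of a bounded multilinear polynomial with $k$ terms. Whether it can be made polynomial in $k$ is closely related to the problem of small inclusion--exclusion formulas \citep{goaoc} and to Conjecture 6.5 of \citet{klmy}. The proposition is included for comparison with the next section.

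\section{Support Restrictions}\label{sec:support}

A {\bf support restriction} is a model of the form $\Delta(\mathcal S)$, with $\mathcal S\subseteq\mathcal L$. We call $\mathcal S$ identified if this model is. An identified set has at most
\[
d=(n-2)2^{n-1}+2
\]
elements (see Appendix \ref{app:constructions}). For $2\le k\le d$, let $K(n,k)$ be the largest condition number of an identified support restriction with at most $k$ preferences, and define
\[
w=w(n,k)=\min\Big\{k,\ \sqrt{n\log(2d/k)}\Big\}.
\]

\begin{theorem}\label{thm:support}
There are constants $c,C>0$ such that, for all $n\ge2$ and $2\le k\le d$,
\[
(cw)^{k/2}\ \le\ K(n,k)\ \le\ (Cw)^{k/2}.
\]
The lower bound is witnessed by two distributions with disjoint supports.
\end{theorem}

Thus $K(n,k)^{1/k}$ has order $\sqrt k$ when $k\le n$, and order $\sqrt n$ when $n\le k\le1.9^n$. It then falls, reaching order $n^{1/4}$ at $k=d$.\medskip

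The lower bound has a statistical reading. Suppose an analyst observes $T$ independently drawn agents, each choosing once from a menu that she may select adaptively. Coupling the observations one at a time shows that the laws of her sample under $\mu$ and $\nu$ are within $T\varepsilon(\mu,\nu)$. In some identified models she therefore needs on the order of $(cw)^{k/2}$ observations to distinguish two populations with no preference in common. By Theorem \ref{thm:stable} and Proposition \ref{prop:sparse}, when $w$ is large these two populations very nearly differ by swaps.

\subsection{Certificates of Non-Identification}

Theorem 2 of \citet{ct24} states that $\mathcal S$ fails to be identified if and only if some finite sum of unweighted swaps is non-zero and supported on $\mathcal S$. It gives no bound on the number of terms. Let $J(n)$ be the least positive integer such that sums of at most $J(n)$ terms suffice for every $\mathcal S$.\medskip

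Similarly, let $N(n,k)$ be the least positive integer $N$ such that every unidentified set of at most $k+1$ preferences supports two distinct, observationally equivalent populations of a common size at most $N$.

\begin{theorem}\label{thm:certificates}
There are constants $c,C>0$ such that, for all $n\ge2$ and $2\le k\le d$,
\[
(cw)^{k/2}\le N(n,k)\le(Cw)^{k/2}\qquad\text{and}\qquad\big(cn^{1/4}\big)^{d}\le J(n)\le\big(Cn^{1/4}\big)^{d}.
\]
\end{theorem}

\subsection{Proof Sketch}

The upper bounds come from determinants. A path has $n$ edges, but all except $O(k)$ edges of the network lie within $\sqrt{n\log(2d/k)}$ levels of the middle. In Hadamard's inequality, each path therefore behaves as if it had only $O(w)$ edges.\medskip

For the lower bounds, fix a preference and $\ell$ disjoint pairs of adjacent alternatives. Reversing subsets of these pairs encodes binary strings, as in Example \ref{ex:intro}. An Alon--Vu matrix turns such a block into a device that magnifies error by about $\ell^{\ell/2}$, using about $\ell$ preferences. We find enough linearly independent blocks, most of length comparable to $w$, to use up nearly all $k$ preferences. We then connect the output of each block to the input of the next. The main difficulty is to do so with a bounded number of extra preferences per block, while keeping the whole model identified.

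\section{Conclusion}\label{sec:conc}

The swap characterization of observational equivalence extends to inexact data, with optimal constant $(\frac12+o(1))3^n$. Point identification through a support restriction can be much less stable, and we have found the worst case for every support size. Two matters are not settled here: the best constants $c$ and $C$ in Theorems \ref{thm:support} and \ref{thm:certificates}, and whether the factor in Proposition \ref{prop:sparse} can be made polynomial in $k$.

\appendix

\section{Preliminary Constructions}\label{app:constructions}

\subsection{Flows}

The facts in this subsection are standard \citep{falmagne,fiorini}. An {\bf edge} is a pair $(x,A)$ with $x\in A\subseteq X$, viewed as an arrow from $A$ to $A\setminus x$. Its {\bf level} is $|A|$. A {\bf flow} is a real function on edges whose inflow and outflow agree at every set other than $X$ and $\varnothing$. Its sum is the same on every level, and is called its {\bf value}. There are $n2^{n-1}$ edges and $2^n-2$ independent constraints, so the space of flows has dimension $d$.

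A preference {\bf uses} $(x,A)$ if $A$ consists of $x$ and the alternatives ranked below $x$. The edges it uses form a path from $X$ to $\varnothing$, and every such path arises in this way. For a signed measure $\sigma$, let $q_\sigma(e)$ be the mass of the preferences using $e$. This is a flow whose value is the total mass of $\sigma$, and
\begin{equation}\label{eq:mobius}
\rho_\sigma(x,A)=\sum_{B\supseteq A}q_\sigma(x,B),\qquad q_\sigma(x,A)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}\rho_\sigma(x,B).
\end{equation}
By repeatedly subtracting paths, every non-negative flow can be written as $q_\sigma$ with $\sigma\ge0$.

Write $q_\pi$ for the flow of a single preference $\pi$. If $q_\sigma=0$ and $\sigma\ne0$, then $\sigma$ has total mass zero, and its positive and negative parts normalize to equivalent distributions. Hence $\mathcal S$ is identified if and only if the vectors $q_\pi$, $\pi\in\mathcal S$, are linearly independent.

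\subsection{Diamonds and Chains}

A {\bf diamond} consists of a set $B$, its {\bf bottom}, and a {\bf pair} $\{x,y\}$ disjoint from $B$. Its {\bf top} is $A=B\cup\{x,y\}$. Order each pair once and for all. We identify the diamond with the flow
\[
D=\mathbf 1_{(x,A)}+\mathbf 1_{(y,B\cup y)}-\mathbf 1_{(y,A)}-\mathbf 1_{(x,B\cup x)}.
\]
This is the change in $q_\pi$ when adjacent alternatives $yx$, lying directly above $B$, are reversed.

A {\bf chain} is a set of diamonds that can be listed so that the top of each is contained in the bottom of its predecessor. Its {\bf start} is its largest top. The tops and bottoms in a chain $\mathcal C$ are nested and its pairs are disjoint. So there is a preference $\pi$, called a {\bf base} of $\mathcal C$, such that $q_\pi+\sum_{D\in\mathcal J}D$ is the flow of a preference for every $\mathcal J\subseteq\mathcal C$.

\section{Preliminary Results}

\subsection{Swaps, Inversion, and Minors}

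The first lemma is the zippering argument of \citet{ct24}, applied to populations.

\begin{lemma}\label{lem:zip}
Two equivalent populations of size $N$ differ by a sum of at most $nN$ swaps. Consequently, $q_\sigma=0$ if and only if $\sigma\in\mathcal R$.
\end{lemma}

\begin{proof}
Swaps preserve flows. Fix $\pi$ in the second population. Choose $\pi_1$ in the first whose common initial segment with $\pi$ is longest, say of length $j$. If $j<n$, equality of flows gives a member $\pi_2$ of the first population that uses the $(j+1)$st edge of $\pi$. It has the same best $j$ alternatives as $\pi_1$, and swapping their terminal segments lengthens the agreement with $\pi$. After at most $n$ swaps both populations contain $\pi$. Remove it from both and repeat. The last claim follows because the kernel of $\sigma\mapsto q_\sigma$ is spanned by integer vectors.
\end{proof}

\begin{lemma}\label{lem:sparse}
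If the supports of $\mu$ and $\nu$ together contain at most $k$ preferences, then $\|q_\mu-q_\nu\|_\infty\le(4k)^{\log_2k}\varepsilon(\mu,\nu)$.
\end{lemma}

\begin{proof}
Consider functions $g$ on the subsets of a $j$-element set with fewer than $2^{s+1}$ non-zero values and with $|\sum_{B\supseteq A}g(B)|\le1$ for all $A$. We claim that $\|g\|_1\le(4j+1)^s$. This is clear if $j=0$ or $s=0$. Otherwise fix an element $z$ and, for $B\not\ni z$, put $g_0(B)=g(B)$ and $g_1(B)=g(B\cup z)$. The functions $g_0+g_1$, $g_1$ and $g_0/2$ all satisfy the bound on sums. Some $g_i$ has fewer than $2^s$ non-zero values, so by induction
\[
\|g\|_1\le\|g_0+g_1\|_1+2\|g_i\|_1\le(4j-3)^s+4(4j-3)^{s-1}\le(4j+1)^s.
\]
Now fix $x$ and let $g(B)=q_{\mu-\nu}(x,B\cup x)$ for $B\subseteq X\setminus x$. It has at most $k$ non-zero values, and by \eqref{eq:mobius} its sums over supersets are bounded by $\varepsilon(\mu,\nu)$. Some set $W$ of at most $k-1$ alternatives distinguishes the sets in its support. Pushing $g$ forward under $B\mapsto B\cap W$ preserves its norm and the bound on sums. Apply the claim, after scaling, with $j=|W|$ and $s=\lfloor\log_2k\rfloor$.
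\end{proof}

\begin{lemma}\label{lem:minor}
Let $Q$ be the matrix with columns $q_\pi$, $\pi\in\mathcal L$, and let $2\le k\le d$. Every minor of $Q$ of order at most $k$ has absolute value at most $(45w)^{k/2}$.
\end{lemma}

\begin{proof}
Hadamard's inequality gives the bound $k^{k/2}$. It remains to prove the bound $(45h)^{k/2}$, where $h=\sqrt{n\log(2d/k)}\ge\sqrt{n\log2}$. Multiply each row of level $m$ by
\[
\lambda_m=\exp\Big(-\big(|m-\tfrac{n+1}{2}|-h\big)^+\big/\sqrt n\Big).
\]
A column has one non-zero entry on each level. Its squared norm is now $\sum_m\lambda_m^2\le2h+3+\sqrt n\le6h$.

The level of a uniformly random edge is $1+\mathrm{Bin}(n-1,\frac12)$. By Hoeffding's inequality, the sum of $\log(1/\lambda_m)$ over all rows of $Q$ is at most
\[
\frac{n2^{n-1}}{\sqrt n}\int_0^\infty2e^{-2(h+u)^2/n}\,du\le n2^ne^{-2h^2/n}=n2^n\Big(\frac k{2d}\Big)^2\le k,
\]
where we used $n2^n\le4d$. Applying Hadamard's inequality to the scaled minor and undoing the scaling gives the bound $e^k(6h)^{k/2}\le(45h)^{k/2}$.
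\end{proof}

\subsection{Magnifying Errors}

\begin{lemma}\label{lem:forest}
Suppose that in a set of diamonds, for each $A\subseteq X$, the pairs of the diamonds with top $A$ form a forest on $A$. Then the diamonds are linearly independent.
\end{lemma}

\begin{proof}
Given a non-trivial relation, let $A$ be a largest top occurring in it. Among the diamonds in the relation, only those with top $A$ are non-zero on edges leaving $A$. On these edges they restrict to the signed incidence vectors of a forest, which are independent. This is a contradiction.
\end{proof}

Let $\chi(m)$ be the largest absolute value of an entry of $M^{-1}$, over invertible $m\times m$ matrices $M$ with entries in $\{0,1\}$. Clearly $\chi(m)\ge1$. We use the following result.

\begin{theorem*}[\citealt{av}]
We have $\log_2\chi(m)\ge\frac12m\log_2m-O(m)$. That is, there is $c_0>0$ with $\chi(m)\ge(c_0m)^{m/2}$ for all $m\ge1$.
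\end{theorem*}

A {\bf relay} consists of diamonds $E_0,\dots,E_r$ and $S_1,\dots,S_r$, together with possibly empty sets of diamonds $\mathcal D_1,\dots,\mathcal D_r$, subject to two conditions. First, all of these diamonds are distinct and linearly independent. Second, each {\bf stage} $\{E_{i-1},E_i,S_i\}\cup\mathcal D_i$ is a chain. We call $E_{i-1}$, $E_i$ and $S_i$ the input, output and spare of stage $i$, and put $m_i=|\mathcal D_i|+1$.

\begin{lemma}[Relay Lemma]\label{lem:relay}
Given a relay, let $\Gamma=\prod_i\chi(m_i)$. There is an identified set $\mathcal S$ of size $\sum_i(m_i+1)$ such that:
\begin{itemize}
\item[(i)] some $\mu,\nu\in\Delta(\mathcal S)$ have disjoint supports and $\varepsilon(\mu,\nu)\le1/\Gamma$;
\item[(ii)] if $\Gamma>1$, one preference can be added to $\mathcal S$ to give an unidentified set on which any two distinct equivalent populations of the same size have at least $\Gamma$ members each.
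\end{itemize}
\end{lemma}

\begin{proof}
Choose a matrix $M_i$ attaining $\chi(m_i)$. Index its rows by $\{E_{i-1}\}\cup\mathcal D_i$ and its columns by $1,\dots,m_i$, so that the $(1,E_{i-1})$ entry of $M_i^{-1}$ is $\pm\chi(m_i)$. Define
\[
u_{ij}=\sum_{D\in\{E_{i-1}\}\cup\mathcal D_i}M_i(D,j)\,D+\begin{cases}E_i&\text{if }j=1\text{ and }i<r,\\0&\text{otherwise.}\end{cases}
\]
Let $V$ be the span of $E_0,\dots,E_{r-1}$ and the sets $\mathcal D_i$. In this basis, the vectors $u_{ij}$ form a block triangular matrix with diagonal blocks $M_i$. So they are also a basis of $V$. Write $E_0=\sum a_{ij}u_{ij}$ and $a_i=(a_{ij})_j$. Comparing coefficients gives
\[
M_1a_1=\mathbf 1_{E_0},\qquad M_{i+1}a_{i+1}=-a_{i1}\mathbf 1_{E_i}\quad(1\le i<r),
\]
where $\mathbf 1_E$ is the coordinate vector of row $E$. Hence $|a_{r1}|=\Gamma$.

We use the spares to secure independence. Choose linear functionals $\phi_1,\dots,\phi_r$ that vanish on $V$ and are dual to $S_1,\dots,S_r$. Let $b_i$ be the flow of a base of stage $i$. The determinant of the matrix $\big(\phi_j(b_i+t_iS_i)\big)_{i,j}$ is multilinear in $t$, and the coefficient of $t_1\cdots t_r$ is one. It is therefore non-zero at some $t\in\{0,1\}^r$. For this $t$, let $\pi_i$ and $\pi_{ij}$ be the preferences with flows $b_i+t_iS_i$ and $b_i+t_iS_i+u_{ij}$. The flows $q_{\pi_i}$ are independent modulo $V$, and the $u_{ij}$ are a basis of $V$. So these preferences are distinct and form an identified set $\mathcal S$ of the stated size.

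The measure $\sigma=\sum a_{ij}([\pi_{ij}]-[\pi_i])$ has total mass zero, flow $E_0$, and an atom of size $\Gamma$. Since $E_0$ is the difference of the flows of two preferences, $\frac12\sum_x|\rho_\sigma(x,A)|\le1$ for all $A$. Normalizing the positive and negative parts of $\sigma$ proves (i).

For (ii), let $\pi'$ have flow $q_{\pi_1}+E_0$. If $\pi'$ belonged to $\mathcal S$, independence would force $\sigma=[\pi']-[\pi_1]$, contradicting $\Gamma>1$. The relations on $\mathcal S\cup\{\pi'\}$ are thus the multiples of $\sigma+[\pi_1]-[\pi']$. This vector has entry $-1$ at $\pi'$ and $\pm\Gamma$ at $\pi_{r1}$. Every non-zero integer relation therefore has an entry of absolute value at least $\Gamma$.
\end{proof}

\subsection{Packing and Connecting Chains}

In this subsection $n$ exceeds a large absolute constant. Put $L=\lceil n^{3/4}\rceil$. Fix $100L$ disjoint {\bf reserved pairs} of alternatives, let $Z$ be their union, and let $Y=X\setminus Z$. Order $Y$, so that its subsets can be read as binary words. Call $A\subseteq X$ {\bf admissible} if it meets $Z$, it is disjoint from at least $3L$ reserved pairs, and the word $A\cap Y$ has no $L$ consecutive ones.\medskip

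A {\bf packing} is a family of disjoint chains, called {\bf blocks}, each with at least three diamonds, such that:
\begin{itemize}
\item[(P1)] every diamond has an admissible top and a pair contained in $Y$;
\item[(P2)] for each $A$, the pairs of the diamonds with top $A$ form a forest;
\item[(P3)] no set is the start of more than $L$ blocks.
\end{itemize}

\begin{lemma}[Connection Lemma]\label{lem:connect}
Given a packing with $p\ge1$ blocks, of sizes $\ell_1,\dots,\ell_p$, there is a relay with $\sum_i(m_i+1)\le\sum_b\ell_b+5p$ and $\Gamma=\prod_b\chi(\ell_b-2)$.
\end{lemma}

\begin{proof}
The \emph{class} of a block with start $A$ is $A\cap Z$, and its \emph{word} is $A\cap Y$. List the blocks class by class, in lexicographic order of their words within each class.

Between consecutive classes we insert an auxiliary block. Fix disjoint pairs $P_1,P_2,P_3\subseteq Y$. Each $W\subseteq Y\setminus(P_1\cup P_2\cup P_3)$ gives a chain of three diamonds, with bottoms $W$, $W\cup P_1$, $W\cup P_1\cup P_2$ and pairs $P_1,P_2,P_3$. Since $2^{|Y|-6}\ge2^{|Z|}$, we can use a different $W$ each time. The tops of these diamonds are distinct and miss $Z$, so none is the top of a diamond in the packing.

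Let $\mathcal B_1,\dots,\mathcal B_s$ be the resulting list. For each $b$ we choose a set $U_b$ containing the start of $\mathcal B_b$ and, if $b>1$, the start of $\mathcal B_{b-1}$.
\begin{enumerate}
\item If $b=1$ or one of the two blocks is auxiliary, let $U_b=H\cup Y$, where $H$ is the class of the original block involved.
\item If the two blocks are original and have the same start, let $U_b$ be that start.
\item Otherwise they have the same class $H$ and different words. Let $v$ be the longest common prefix of these words, and let $U_b$ be the union of $H$ and the set with word $v11\cdots1$.
\end{enumerate}
A given set is chosen at most twice by the first rule, and at most $L-1$ times by the second. In the third rule each $v$ occurs at most once per class, namely when the list passes from words beginning $v0$ to words beginning $v1$. The set $U_b$ determines $H$, and it determines $v$ up to the number of ones at the end of $v$. By admissibility that number is less than $L$. In all, each set is chosen at most $2L+1\le3L$ times.

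The set $U_b\cap Z$ is the class of an original block, so $U_b$ is disjoint from at least $3L$ reserved pairs. We may therefore choose distinct diamonds $F_1,\dots,F_s$ such that $F_b$ has bottom $U_b$ and a reserved pair. Reserved pairs are disjoint from each other and from $Y$. By (P2) and Lemma \ref{lem:forest}, the diamonds $F_b$ and those in the blocks $\mathcal B_b$ are jointly independent.

Pick three diamonds $O_b,T_b,T'_b$ in each $\mathcal B_b$. Form a stage with input $F_b$, output $O_b$, spare $T_b$, and further diamonds $\mathcal B_b\setminus\{O_b,T_b,T'_b\}$. If $b<s$, follow it with a stage having input $O_b$, output $F_{b+1}$, spare $T'_b$, and no further diamonds. Both are chains, since $U_b$ and $U_{b+1}$ contain the start of $\mathcal B_b$. These stages form a relay. A block of size $\ell$ contributes $\chi(\ell-2)$ to $\Gamma$ and at most $\ell+1$ to $\sum_i(m_i+1)$. There are fewer than $p$ auxiliary blocks, each of size three, and $\chi(1)=1$.
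\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:extend}
There is a constant $c_1\in(0,1)$ with the following property. Let $2\le k\le d$ and $1/(2\log n)\le\delta\le1$. Suppose a packing has $p$ blocks and $e$ diamonds, where
\[
e+n\lfloor p/L\rfloor\le(1-\delta)k.
\]
Then, for every integer $3\le\ell\le c_1\delta w$, the packing can be extended by a block of size $\ell$.
\end{lemma}

\begin{proof}
Call a set \emph{full} if it is the start of $L$ blocks. Call a diamond \emph{available} if its top is admissible and not full, its pair lies in $Y$, and its pair joins two components of the current forest at its top. Let $e_m$ count the diamonds of the packing with a top of size $m$, and let $f_m$ count the full sets of size $m$. Put
\[
u_m=e_m+nf_m,\qquad d_m=(m-1)\binom nm.
\]
Then $\sum_mu_m\le(1-\delta)k$ and $\sum_{m\ge1}d_m=d-1$.

Draw a uniformly random preference. For $n/4\le m\le3n/4$, let $A_m$ be the set of its $m$ worst alternatives. Let $D_m$ be the diamond with top $A_m$ whose pair consists of the best two of these. We bound the probability of each way in which $D_m$ can be unavailable.
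\begin{itemize}
\item Its pair meets $Z$ with probability at most $2|Z|/n=O(n^{-1/4})$.
\item Each reserved pair misses $A_m$ with probability at least $1/17$, and these events are pairwise negatively correlated. By Chebyshev's inequality, fewer than $3L$ occur with probability $O(1/L)$. The other two conditions for admissibility fail with probability at most $(n+1)(3/4)^L$.
\item The set $A_m$ is full with probability $f_m/\binom nm\le nf_m/d_m$.
\item A forest with $j$ edges on $m$ vertices connects at most $\binom{j+1}2\le\frac j{m-1}\binom m2$ pairs. So the pair of $D_m$ lies within one component with probability at most $e_m/d_m$.
\end{itemize}
Hence, for some $\gamma=O(n^{-1/4})$, the expected number of available $D_m$ is at least
\[
\Sigma=\sum_{n/4\le m\le3n/4}\big(1-\gamma-u_m/d_m\big)^+.
\]

We bound $\Sigma$ in two ways. We have $\max_md_m=O(d/\sqrt n)$. Also, the $d_m$ in the range of summation add up to at least $(1-n^{-1/4})d$. Since $k\le d$ and $\delta\ge1/(2\log n)$,
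\begin{equation}\label{eq:first}
\Sigma\ge\frac{(1-\gamma)(1-n^{-1/4})d-(1-\delta)d}{\max_md_m}=\Omega(\delta\sqrt n).
\end{equation}
Next, let $\tau=\log(2d/k)\le n$ and $h=\sqrt{n\tau}/4\le n/4$. The standard estimate $\binom nm\ge2^n(2n)^{-1/2}e^{-3(m-n/2)^2/n}$ shows that, for $|m-n/2|\le h$,
\[
d_m=\Omega\big(de^{-3\tau/16}/\sqrt n\big)=\Omega(k/\sqrt n).
\]
Summing over these levels alone gives
\[
\Sigma\ge(1-\gamma)(2h-1)-O(\sqrt n).
\]
This is at least $h$ once $\tau$ exceeds an absolute constant. For smaller $\tau$ we use \eqref{eq:first}. In both cases $\Sigma\ge2c_1\delta\sqrt{n\tau}\ge2c_1\delta w$, for a suitable $c_1$.

Some preference therefore has at least $c_1\delta w$ available diamonds $D_m$ with $m$ of the same parity. Any $\ell$ of them form a chain. Their tops are distinct, so adding this chain preserves (P1)--(P3).
\end{proof}

\section{Theorem Proofs}

\subsection{Proof of Theorem \ref{thm:stable}}

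\begin{proof}
If $\nu'\in[\nu]$, then $\varepsilon(\mu,\nu)=\varepsilon(\mu,\nu')\le\|\mu-\nu'\|$. This gives the first inequality.

For the second, suppose $0\le\mu_0\le\mu$ and $q_{\mu_0}\le q_\nu$. The non-negative flow $q_\nu-q_{\mu_0}$ equals $q_{\mu_1}$ for some $\mu_1\ge0$, and $\mu_0+\mu_1\in[\nu]$ by Lemma \ref{lem:zip}. Therefore
\begin{equation}\label{eq:repair}
\dist(\mu,[\nu])\le1-\mu_0(\mathcal L).
\end{equation}
On the support of $\mu$, take
\[
\mu_0(\pi)=\mu(\pi)\min_{e\text{ used by }\pi}\min\{1,\,q_\nu(e)/q_\mu(e)\}.
\]
Then $q_{\mu_0}\le q_\nu$. The mass removed is at most $\sum_e(q_\mu(e)-q_\nu(e))^+=\frac12\|q_\mu-q_\nu\|_1$. By \eqref{eq:mobius},
\[
\|q_\mu-q_\nu\|_1\le\sum_{B\ne\varnothing}2^{|B|-1}\sum_{x\in B}|\rho_\mu(x,B)-\rho_\nu(x,B)|\le3^n\varepsilon(\mu,\nu).
\]

We turn to sharpness, where we may assume $n$ is large. Let $m=\lfloor n/20\rfloor$. Choose disjoint sets $X_+,X_-$ of size $m$, and call the other alternatives \emph{neutral}. If $B$ meets both sets and $x\in B\cap X_\pm$, put
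\[
r(x,B)=\pm\frac{(-1)^{|B|}}{|B\cap X_\pm|}.
\]
Put $r(x,B)=0$ in all other cases. Then $\sum_{x\in B}r(x,B)=0$ and $\frac12\sum_{x\in B}|r(x,B)|\le1$. Let $g(x,A)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}r(x,B)$. At every non-empty $A$,
\[
\sum_{x\in A}g(x,A)-\sum_{x\notin A}g(x,A\cup x)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}\sum_{x\in B}r(x,B)=0.
\]
So $g$ is a flow of value zero. It vanishes when $x$ is neutral, and
\begin{equation}\label{eq:sign}
g(x,A)=\pm(-1)^{|A|}\sum_{B\supseteq A}|r(x,B)|\qquad\text{for }x\in A\cap X_\pm.
\end{equation}
Hence $\|g\|_1$ is the sum of $2^{|B|}$ over the sets $B$ meeting both $X_+$ and $X_-$. Writing $\mathcal E$ for the set of edges on which $g$ is positive, we obtain
\[
M:=\sum_{e\in\mathcal E}g(e)=\tfrac12\|g\|_1=\tfrac12(3^m-1)^2\,3^{n-2m}.
\]

Call $(x,A)$ \emph{regular} if $A$ and $X\setminus A$ each contain at least $2m$ neutral alternatives. Draw an edge $(x,A)$ with probability proportional to $|g|$. Since $|r(x,B)|$ does not depend on the neutral members of $B$, \eqref{eq:sign} shows that each neutral alternative lies in $A$ independently with probability $1/3$. There are at least $18m$ of them. By Hoeffding's inequality, the irregular edges of $\mathcal E$ carry total flow at most $\beta_nM$, with $\beta_n$ exponentially small.

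For every regular $e=(x,A)\in\mathcal E$, there is a preference $\pi_e$ that uses $e$ and no other edge of $\mathcal E$. Indeed, by \eqref{eq:sign} the sign of an edge depends only on the alternative and the parity of its position. List the non-neutral members of $X\setminus A$ one at a time, inserting a neutral member of $X\setminus A$ first whenever the sign would be positive. Then list the remaining members of $X\setminus A$, then $x$, and then treat $A\setminus x$ in the same way. The same procedure, applied to all of $X$, gives a preference $\pi_0$ using no edge of $\mathcal E$. For irregular $e\in\mathcal E$, let $\pi_e$ be any preference using $e$.

Let $\mu=M^{-1}\sum_{e\in\mathcal E}g(e)[\pi_e]$. Then $q_\mu-g/M$ is a non-negative flow of value one, so it equals $q_\nu$ for some distribution $\nu$. By \eqref{eq:mobius}, $\rho_\mu-\rho_\nu=r/M$. Only irregular edges have paths that meet $\mathcal E$ more than once, so $\sum_{e\in\mathcal E}q_\nu(e)\le n\beta_n$.

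Given $t>0$, let $\alpha=\min\{1,Mt\}$ and set
\[
\mu_t=\alpha\mu+(1-\alpha)[\pi_0],\qquad\nu_t=\alpha\nu+(1-\alpha)[\pi_0].
\]
Then $\varepsilon(\mu_t,\nu_t)\le\alpha/M\le t$. The preferences that use an edge of $\mathcal E$ have mass $\alpha$ under $\mu_t$. Under any member of $[\nu_t]$ they have mass at most $\sum_{e\in\mathcal E}q_{\nu_t}(e)\le\alpha n\beta_n$. Thus
\[
\dist(\mu_t,[\nu_t])\ge(1-n\beta_n)\alpha\ge(1-n\beta_n)(1-3^{-m})^2\min\{1,\,3^nt/2\}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}

\begin{proof}
Let $\theta=\|q_\mu-q_\nu\|_\infty$ and $\mu_0(\pi)=(\mu(\pi)-\theta)^+$. If $q_{\mu_0}(e)>0$, some preference using $e$ has lost mass $\theta$, so $q_{\mu_0}(e)\le q_\mu(e)-\theta\le q_\nu(e)$. Hence $q_{\mu_0}\le q_\nu$ on every edge. At most $k\theta$ has been removed. Now apply \eqref{eq:repair} and Lemma \ref{lem:sparse}.
\end{proof}

\subsection{Proofs from Section \ref{sec:support}}

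\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $\mathcal S$ be identified, with $|\mathcal S|\le k$. The columns of $Q$ indexed by $\mathcal S$ contain an invertible square submatrix of order $|\mathcal S|$. Its determinant is a non-zero integer. By Cramer's rule and Lemma \ref{lem:minor}, the entries of its inverse are at most $(45w)^{k/2}$ in absolute value. Lemma \ref{lem:sparse} then gives, for $\mu,\nu\in\Delta(\mathcal S)$,
\[
\|\mu-\nu\|\le k^2(45w)^{k/2}(4k)^{\log_2k}\,\varepsilon(\mu,\nu)\le(Cw)^{k/2}\varepsilon(\mu,\nu).
\]

Two distinct point masses show that $K(n,k)\ge1$. By taking $c$ small, we may therefore assume for the lower bound that $w$ exceeds any given constant. Since $w\le\min\{k,n\}$, both $k$ and $n$ are then large. Define
\[
I=\lfloor\log_2\log w\rfloor,\qquad p_0=\Big\lceil\frac{2k}{c_1w}\Big\rceil,\qquad\ell_i=\Big\lfloor\frac{2^{-i}k}{p_0}\Big\rfloor\quad(1\le i\le I).
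\]
Then $\frac12\log w<2^I\le\log w$ and $p_0\le3k/(c_1w)$. For large $w$ it follows that
\[
3\le2+2^{-i-2}c_1w\le\ell_i\le2^{-i-1}c_1w.
\]

Starting from the empty packing, we add blocks in $I$ rounds. In round $i$ we add $p_0$ blocks of size $\ell_i$, using Lemma \ref{lem:extend} with $\delta=2^{-i-1}\ge1/(2\log n)$. We check its hypothesis. Throughout round $i$ there are at most $(1-2^{-i})k$ diamonds and $p\le Ip_0$ blocks. If $w=k$, then $p\le3I/c_1<L$, so $\lfloor p/L\rfloor=0$. Otherwise $w\ge\sqrt{n\log2}$, and
\[
np/L=O\big(kn^{-1/4}\log\log n\big)\le\delta k.
\]
In both cases $e+n\lfloor p/L\rfloor\le(1-\delta)k$, as required.

Apply Lemmas \ref{lem:connect} and \ref{lem:relay} to the final packing. The resulting identified set has size at most
\[
(1-2^{-I})k+5Ip_0\le k,
\]
because $Ip_0=O(k\log\log w/w)$ while $2^{-I}\ge1/\log w$. By the theorem of Alon and Vu,
\begin{align*}
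2\log\Gamma&\ge\sum_{i=1}^Ip_0(\ell_i-2)\log\big(c_0(\ell_i-2)\big)\\
&\ge\sum_{i=1}^I(2^{-i}k-3p_0)\big(\log w-i\log2-O(1)\big)\\
&\ge(1-2^{-I})k\log w-3Ip_0\log w-O(k)\\
&\ge k\log w-O(k).
\end{align*}
Thus $\Gamma\ge(cw)^{k/2}$, and Lemma \ref{lem:relay}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:certificates}]
An unidentified set of at most $k+1$ preferences contains a minimal subset whose flows are dependent. By Cramer's rule, this subset carries a non-zero relation whose coefficients are, up to sign, minors of $Q$ of order at most $k$. The positive and negative parts of the relation are equivalent populations of the same size. By Lemma \ref{lem:minor}, $N(n,k)\le(k+1)(45w)^{k/2}\le(Cw)^{k/2}$.

The lower bound on $N(n,k)$ is trivial for bounded $w$, after decreasing $c$. For large $w$, the relay in the preceding proof has $\Gamma>1$, and Lemma \ref{lem:relay}(ii) gives $N(n,k)\ge\Gamma\ge(cw)^{k/2}$.

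Finally, every unidentified set contains an unidentified subset of size at most $d+1$. Lemma \ref{lem:zip} therefore gives $J(n)\le nN(n,d)$. Conversely, the positive and negative parts of a non-zero sum of $j$ swaps are distinct equivalent populations of a common size at most $2j$. Hence $N(n,d)\le2J(n)$. Since $w(n,d)=\sqrt{n\log2}$ and $n\le2^d$, the bounds on $J(n)$ follow.
\end{proof}

\end{document}
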